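# A short proof of the atomic decomposition of weighted mixed norm spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Peláez–Rättyä–Sierra atomic decomposition of $A^{p,q}_\omega$, for all doubling weights and all $0<p\le\infty$, $0<q<\infty$. One convolution estimate gives the norm inequality for all exponents. The representation follows by inserting an exact expansion of the Bergman kernel into the reproducing formula. No Hardy inequalities, Riemann sums or iteration are needed.

## 1. Introduction

### Notation

Let $\omega\ge0$ be integrable on $[0,1)$, with $\widehat\omega(r)=\int_r^1\omega>0$. We write $\omega\in\mathcal D$ if there are $C_0,C_1,K_1>1$ such that
$$C_1\,\widehat\omega\Big(1-\frac{1-r}{K_1}\Big)\le\widehat\omega(r)\le C_0\,\widehat\omega\Big(\frac{1+r}2\Big),\qquad 0\le r<1 .$$
Iterating these inequalities gives $\alpha,\beta>0$ such that
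$$\Big(\frac{1-r}{1-s}\Big)^{\alpha}\lesssim\frac{\widehat\omega(r)}{\widehat\omega(s)}\lesssim\Big(\frac{1-r}{1-s}\Big)^{\beta},\qquad 0\le r\le s<1. \tag{1}$$
Fix any such $\alpha,\beta$. For a function $u$ on the unit disc $\mathbb D$, let $M_p(r,u)$ be its $L^p$ mean on $|z|=r$, and put
$$\|u\|^q=\int_0^1M_p(r,u)^q\,\omega(r)\,dr .$$
The space $A^{p,q}_\omega$ consists of the analytic $f$ with $\|f\|<\infty$.

Let $\varrho(a,z)=|a-z|/|1-\bar az|$ and $\Delta(a,\rho)=\{z:\varrho(a,z)<\rho\}$. A set $\Lambda\subset\mathbb D$ is *separated* if $\varrho(a,b)$ is bounded below for distinct $a,b\in\Lambda$. Given $K>1$, put
$$r_j=1-K^{-j},\qquad \Lambda_j=\{a\in\Lambda:r_j\le|a|<r_{j+1}\}.$$
For a sequence $\lambda$ on $\Lambda$, let $\|\lambda\|_{\ell^{p,q}}^q=\sum_j\|\lambda\|_{\ell^p(\Lambda_j)}^q$. It is convenient to move the usual normalizing factors from the atoms to the coefficients, so we set
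$$e_a(z)=\frac{(1-|a|^2)^M}{(1-\bar az)^M},\qquad [c]^q=\sum_{j\ge0}\widehat\omega(r_j)\Big(K^{-j/p}\|c\|_{\ell^p(\Lambda_j)}\Big)^q .$$
Finally, $dA$ is normalized area measure and $dA_M(w)=(M-1)(1-|w|^2)^{M-2}dA(w)$.

### The theorem

**Theorem.** *Let $0<p\le\infty$, $0<q<\infty$, $K>1$ and $\omega\in\mathcal D$. Let $\Lambda$ be separated and let*
$$M>\max\{1,1/p\}+\beta/q. \tag{2}$$

**(A)** *If $[c]<\infty$, then $F=\sum_a c_ae_a$ converges absolutely, locally uniformly and in $A^{p,q}_\omega$, and $\|F\|\lesssim[c]$.*

**(B)** *Suppose that, for some $\rho\in(0,1)$ and some integer $n\ge1$,*
$$\#\big(\Lambda\cap\Delta(w,\rho)\big)\ge n\ \text{ for all }w\in\mathbb D,\qquad\text{and}\qquad\rho^{n/2}<(1-\rho)^M. \tag{3}$$
*Then there are uniformly bounded continuous functions $v_a$, depending only on $\Lambda$ and $M$, such that every $f\in A^{p,q}_\omega$ satisfies*
$$f=\sum_{a\in\Lambda}c_a(f)\,e_a,\qquad c_a(f)=\int_{\mathbb D}\frac{f(w)\,v_a(w)}{(1-\bar aw)^M}\,dA_M(w),\qquad [c(f)]\asymp\|f\| .$$

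**(C)** *Let $K\ge2$ be an integer. Cut each annulus $r_j\le|z|<r_{j+1}$ along radii into $K^{j+3}$ congruent polar rectangles $Q_{j,l}$. Cut each $Q_{j,l}$, in any way, into $N^2$ polar rectangles of equal area. Their centres (midpoints in polar coordinates) form a separated set, which satisfies (3) if $N^2\ge1000M$.*

Implied constants depend only on the fixed parameters, including the separation constant of $\Lambda$.

### Previous results

Coifman and Rochberg [3] proved the atomic decomposition of the standard Bergman spaces; see also [11, Theorem 2.30]. Ricci and Taibleson [9] treated the classical mixed norm spaces of the half-plane. The theorem for $\omega\in\mathcal D$ is due to Peláez, Rättyä and Sierra [8, Theorems 1 and 2].

Both of their statements are contained in the theorem above. For $a\in\Lambda_j$, their atoms are $e_a$ times a positive number comparable, by (1), to $K^{j/p}\widehat\omega(r_j)^{-1/q}$. Their coefficients $\lambda$ therefore satisfy $\|\lambda\|_{\ell^{p,q}}\asymp[c]$.

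- Their Theorem 1 is (A) under the stronger hypothesis $M>1+1/p+(\beta+\gamma)/q$, where $\gamma=\gamma(\omega)>0$.
- Their Theorem 2 is the decomposition on the grid in (C), with one number $M=M(p,q,\omega)$ serving as both the exponent and $N$. By (A)–(C), every integer $M=N\ge1000$ satisfying (2) will do.

The proof of Theorem 1 in [8] has six cases. It uses Muckenhoupt's weighted Hardy inequalities six times and solves a system of six inequalities for two auxiliary parameters.

The proof of Theorem 2 follows the Coifman–Rochberg scheme: replace the reproducing integral by a Riemann sum, estimate the error through derivatives, refine the mesh, and iterate. The same scheme is used in [11] and in the recent work of Chen and Liu [2] on tent spaces with doubling weights. Li and Zeng [6] have obtained decompositions of Bergman–Orlicz spaces with these weights. A second classical route, due to Luecking [7], dualizes a sampling inequality in the dual space, and so requires a Banach space whose dual is known. I know of no earlier simplification of the full theorem of [8].

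### What is new

The main contribution is the proof. Part (A) is a single computation for all $p$ and $q$. Part (B) rests on the exact identity (5) below, in which $p,q,\omega$ do not appear. Duality is used only in $\ell^2$, so exponents below $1$ need no separate treatment.

The proof also gives more than [8]:

- The range (2) is larger. It is the classical range of [11] when $p=q$ and $\omega$ is a standard weight.
- Any separated set satisfying (3) can be used. Taking $n=1$ covers all sufficiently fine lattices.
- One linear formula gives the coefficients for all $p,q,\omega$ satisfying (2).

The ingredients are classical. Lemma 2 is the usual sub-mean value argument; compare [8, Lemma 4]. Inequality (6) is an easy, non-sharp case of Seip's sampling theorem [10]. The device of dualizing such an inequality and applying the result to a product with a kernel goes back to Beurling [1] and Seip [10]. A related transfer from a Hilbert space to mixed norms, using inversion of localized matrices, is carried out for Fock spaces in [4]. None of these results is assumed here.

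### Standard facts

We use the Bergman reproducing formula [5, Chapter 1]: if $M>1$ and $f\in L^1(dA_M)$ is analytic, then
$$f(z)=\int_{\mathbb D}\frac{f(w)}{(1-\bar wz)^M}\,dA_M(w). \tag{4}$$

For fixed $\rho$, the disc $\Delta(a,\rho)$ has area $\asymp(1-|a|)^2$. For $w\in\Delta(a,\rho)$ and $z\in\mathbb D$ we have $1-|w|\asymp1-|a|$ and $|1-\bar zw|\asymp|1-\bar za|$.

If $\Lambda$ is separated, the discs $|z-a|<\sigma(1-|a|)$, $a\in\Lambda$, are disjoint for small $\sigma$. Comparing areas shows that $\sum_a(1-|a|)^2<\infty$, that the discs $\Delta(a,\rho)$ have bounded overlap, and that a Euclidean disc of radius $2K^{-j}$ contains boundedly many points of $\Lambda_j$.

## 2. Proof of (A)

**Lemma 1.** *The function $U=\sum_a|c_a|\,|e_a|$ satisfies $\|U\|\lesssim[c]$.*

*Proof.* Put $t=\min\{1,p\}$ and $x_j=\widehat\omega(r_j)^{1/q}K^{-j/p}\|c\|_{\ell^p(\Lambda_j)}$. For $a\in\Lambda_j$, let $I_a$ be the arc of the unit circle $\mathbb T$ of length $K^{-j}$ centred at $a/|a|$ (read $1$ if $a=0$). For each $j$ these arcs have bounded overlap, so
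$$G_j=\sum_{a\in\Lambda_j}|c_a|^t\mathbf 1_{I_a}\qquad\text{satisfies}\qquad\|G_j\|_{L^{p/t}(\mathbb T)}\lesssim\big(\widehat\omega(r_j)^{-1/q}x_j\big)^t .$$

Fix $r\in[r_k,r_{k+1})$. For $\xi\in\mathbb T$, the number $|1-\bar ar\xi|$ is at least each of $1-|a|$, $1-r$ and $\frac12\big|\xi-a/|a|\big|$. Hence, for $a\in\Lambda_j$ and $\eta\in I_a$,
$$|e_a(r\xi)|^t\lesssim K^{-j}\phi_j(\xi\bar\eta),\qquad\text{where}\quad\phi_j(\xi)=\frac{K^{-j(Mt-1)}}{\big(K^{-\min\{j,k\}}+|1-\xi|\big)^{Mt}} .$$
Since $Mt>1$, we have $\|\phi_j\|_{L^1(\mathbb T)}\lesssim K^{-(Mt-1)(j-k)_+}$. Averaging over $\eta\in I_a$ and using $t\le1$ gives
$$U(r\xi)^t\le\sum_a|c_a|^t|e_a(r\xi)|^t\lesssim\sum_j(G_j*\phi_j)(\xi).$$

Take norms in $L^{p/t}(\mathbb T)$, noting that $p/t\ge1$. Young's inequality and (1) give
$$\Big(\widehat\omega(r_k)^{1/q}M_p(r,U)\Big)^t\lesssim\sum_j\bigg(\Big(\frac{\widehat\omega(r_k)}{\widehat\omega(r_j)}\Big)^{1/q}K^{-(M-1/t)(j-k)_+}x_j\bigg)^t\lesssim\sum_j\big(K^{-2\varepsilon|j-k|}x_j\big)^t,$$
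where $2\varepsilon=\min\{\alpha/q,\ M-1/t-\beta/q\}$ is positive by (2). Summing a geometric series, the last expression is $\lesssim\sup_j(K^{-\varepsilon|j-k|}x_j)^t$. Therefore
$$\int_{r_k}^{r_{k+1}}M_p(r,U)^q\,\omega(r)\,dr\lesssim\sum_jK^{-\varepsilon q|j-k|}x_j^q .$$
Summing over $k$ gives $\|U\|^q\lesssim\sum_jx_j^q=[c]^q$. ∎

If $[c]<\infty$, then $U$ is finite at some point, so $\sum_a|c_a|(1-|a|)^M<\infty$. The series for $U$ and $F$ therefore converge locally uniformly, and $\|F\|\le\|U\|\lesssim[c]$. Each $\Lambda_j$ is finite and $q<\infty$, so Lemma 1 applied to the tails gives convergence in $A^{p,q}_\omega$. This proves (A).

## 3. Proof of (B)

**Lemma 2.** *Let $u=\sum_i|f_i|$ be a finite or locally uniformly convergent sum, with each $f_i$ analytic. Fix $\rho\in(0,1)$ and put $u^*(a)=\sup_{\Delta(a,\rho)}u$ for $a\in\Lambda$. Then $[u^*]\lesssim\|u\|$.*

*Proof.* The function $u$ is continuous, and it is the supremum of $|\sum_i\theta_if_i|$ over unimodular constants $\theta_i$. So every positive power of $u$ is subharmonic, and $M_p(r,u)$ increases with $r$.

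Fix $\rho'\in(\rho,1)$. For a large fixed integer $m$, the discs $\Delta(a,\rho')$ with $a\in\Lambda_j$ lie in $\{1-K^{m-j}<|z|<r_{j+m}\}$. For $p<\infty$, the sub-mean value inequality and bounded overlap give
$$K^{-j}\sum_{a\in\Lambda_j}u^*(a)^p\lesssim K^{j}\sum_{a\in\Lambda_j}\int_{\Delta(a,\rho')}u^p\,dA\lesssim M_p(r_{j+m},u)^p .$$
Thus $K^{-j/p}\|u^*\|_{\ell^p(\Lambda_j)}\lesssim M_p(r_{j+m},u)$. For $p=\infty$ this is the maximum principle.

By (1), for $m$ large enough we also have $\widehat\omega(r_j)\lesssim\widehat\omega(r_{j+m})\le2\int_{r_{j+m}}^{r_{j+2m}}\omega$. Hence
$$[u^*]^q\lesssim\sum_j\int_{r_{j+m}}^{r_{j+2m}}M_p(r,u)^q\,\omega(r)\,dr\le m\|u\|^q. \qquad ∎$$

**Lemma 3.** *Assume (3). There are uniformly bounded continuous functions $v_a$ on $\mathbb D$, depending only on $\Lambda$ and $M$, such that*
$$\frac1{(1-\bar wz)^M}=\sum_{a\in\Lambda}\frac{v_a(w)}{(1-\bar aw)^M}\,e_a(z),\qquad z,w\in\mathbb D. \tag{5}$$

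*Proof.* For bounded analytic $g$, put $Tg=\big((1-|a|^2)^Mg(a)\big)_{a\in\Lambda}$. This sequence lies in $\ell^2$ because $M>1$. We first show that
$$\sup_{z\in\mathbb D}\,(1-|z|^2)^M|g(z)|\lesssim\|Tg\|_{\ell^\infty}. \tag{6}$$

Normalize the supremum to be $1$. It is attained, at a point $\varphi(0)$ for some automorphism $\varphi$ of $\mathbb D$. Replacing $g$ by $(g\circ\varphi)(\varphi')^M$ and $\Lambda$ by $\varphi^{-1}(\Lambda)$ preserves both sides of (6), the separation constant, and (3). So we may assume that $|g(0)|=1$ and $|g(z)|\le(1-|z|^2)^{-M}$.

Choose $n$ points of $\Lambda$ in $|z|<\rho$, and let $L$ be the Lagrange polynomial interpolating $g$ at these points. By separation, $|L|\le C\|Tg\|_{\ell^\infty}$ on $\mathbb D$. The function $g-L$ has $n$ zeros in $|z|<\rho$, so Jensen's formula on the circle $|z|=\sqrt\rho$ gives
$$1-C\|Tg\|_{\ell^\infty}\le|g(0)-L(0)|\le\rho^{n/2}\Big((1-\rho)^{-M}+C\|Tg\|_{\ell^\infty}\Big).$$
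Since $\rho^{n/2}(1-\rho)^{-M}<1$, this bounds $\|Tg\|_{\ell^\infty}$ from below and proves (6).

Let $E$ be the closure in $\ell^2$ of the range of $T$. By (6), the functional $Tg\mapsto(1-|w|^2)^Mg(w)$ is well defined and bounded in the $\ell^2$ norm, uniformly in $w$. By the Riesz representation theorem there is a unique $v(w)\in E$ such that
$$(1-|w|^2)^Mg(w)=\sum_a(1-|a|^2)^Mg(a)\,\overline{v_a(w)} \tag{7}$$
for all bounded analytic $g$, and $\|v(w)\|_{\ell^2}\lesssim1$.

The function $w\mapsto\langle y,v(w)\rangle$ is continuous when $y=Tg$ and vanishes when $y\perp E$. By the uniform bound it is continuous for every $y\in\ell^2$. In particular each $v_a$ is continuous.

Now take $g(\zeta)=(1-\bar w\zeta)^{-M}(1-\bar z\zeta)^{-M}$ in (7) and conjugate both sides. This is (5). ∎

**Proof of (B).** Let $f\in A^{p,q}_\omega$ and put $U=\sum_{b\in\Lambda}|f|^*(b)\,|e_b|$. Lemma 2, Lemma 1 and Lemma 2 again give
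$$[U^*]\lesssim\|U\|\lesssim\big[\,|f|^*\big]\lesssim\|f\|. \tag{8}$$
Here Lemma 2 applies to $U$ because its series converges locally uniformly, by Section 2.

By (3), the discs $\Delta(b,\rho)$ cover $\mathbb D$. Hence
$$\int_{\mathbb D}\frac{|f(w)|}{|1-\bar zw|^M}\,dA_M(w)\lesssim\sum_b|f|^*(b)\frac{(1-|b|^2)^M}{|1-\bar zb|^M}=U(z). \tag{9}$$
With $z=0$, this shows that $f\in L^1(dA_M)$. With $z=a$, it shows that $|c_a(f)|\lesssim U^*(a)$, so $[c(f)]\lesssim\|f\|$ by (8).

Insert (5) into (4). We may integrate term by term by (9), since $\sum_aU^*(a)|e_a(z)|<\infty$ by (8) and (A). The result is $f=\sum_ac_a(f)e_a$. Finally, $\|f\|\lesssim[c(f)]$ by (A). ∎

## 4. Proof of (C)

Each small rectangle in $Q_{j,l}$ has area $\asymp K^{-2j}$, and its radial and angular widths are $\lesssim K^{-j}$, with constants depending on $K$ and $N$. It therefore contains a disc of radius $\asymp K^{-j}$ about its centre. These discs are disjoint, so the centres are separated.

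Let $w\in Q_{j,l}$. Take $K^2$ consecutive rectangles $Q_{j,l'}$, including $Q_{j,l}$. They contain $n=K^2N^2$ centres. For such a centre $a$, let $x$ be the larger and $y$ the smaller of $1-|a|$ and $1-|w|$. Then $y>x/K$ and
$$|1-\bar aw|\le2x+2\pi K^{-j-1}<9x .$$
Consequently
$$1-\varrho(a,w)^2=\frac{(1-|a|^2)(1-|w|^2)}{|1-\bar aw|^2}>\frac1{81K}.$$
So all $n$ centres lie in $\Delta(w,\rho)$, where $\rho^2=1-1/(81K)$. If $N^2\ge1000M$, then, since $K\ge2$,
$$\rho^{n/2}\le e^{-KN^2/324}<e^{-3KM}\le(162K)^{-M}\le(1-\rho)^M .$$
This is (3), and the proof of the theorem is complete. ∎

## 5. The application to Carleson measures

This section is not part of the proof above. For completeness we recover the application [8, Theorem 3], along the same lines as [8], and correct its continuous condition.

Let $0<p,q,s<\infty$, let $\nu\ge0$ be an integer, and let $\mu$ be a positive Borel measure on $\mathbb D$. Let $K\ge2$ be an integer that can serve as $K_1$ in the definition of $\mathcal D$. Let $\Lambda$ be the set of centres of the $Q_{j,l}$, and write $Q_a$ for the rectangle with centre $a$. Put $1/P=(1-s/p)_+$ and $1/R=(1-s/q)_+$, and define
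$$b_a=\frac{\mu(Q_a)K^{js(\nu+1/p)}}{\widehat\omega(r_j)^{s/q}}\quad(a\in\Lambda_j),\qquad T_r(z)=\frac{\mu(\Delta(z,r))}{(1-|z|)^{s(\nu+1/p)+1/P}\,\widehat\omega(|z|)^{s/q+1/R}} .$$
These are the exponents used in the proof in [8]. Write $\|\cdot\|_{P,R}$ for the mixed norm with exponents $P,R$, read as $\sup_\tau M_P(\tau,\cdot)$ when $R=\infty$.

**Corollary.** *The operator $Df=f^{(\nu)}$ from $A^{p,q}_\omega$ to $L^s(\mu)$ satisfies*
$$\|D\|^s\asymp\|b\|_{\ell^{P,R}}\asymp\|T_r\|_{P,R}.$$
*The second equivalence holds for all $r$ sufficiently close to $1$, and for all $r\in(0,1)$ if $s\ge q$.*

*Proof.* For $\rho$ close to $1$, Cauchy's estimate gives $|f^{(\nu)}|\lesssim K^{j\nu}|f|^*(a)$ on $Q_a$. Hölder's inequality and Lemma 2 then give $\|D\|^s\lesssim\|b\|_{\ell^{P,R}}$.

Conversely, $|e_a^{(\nu)}|\asymp K^{j\nu}$ on $Q_a$, because $|a|\ge1/4$. Let $F=\sum\pm c_ae_a$ be a finite sum. Flipping the sign of the $a$-th term shows that $|F^{(\nu)}(z)|\ge|c_ae_a^{(\nu)}(z)|$ for at least half of all choices of signs. Averaging over the signs and using (A), we get
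$$\sum_j\sum_{a\in\Lambda_j}|c_a|^sK^{js\nu}\mu(Q_a)\lesssim\|D\|^s[c]^s .$$
The converse of Hölder's inequality gives $\|b\|_{\ell^{P,R}}\lesssim\|D\|^s$.

For $z\in Q_a$, the disc $\Delta(z,r)$ meets only the boundedly many rectangles within a fixed hyperbolic distance of $Q_a$. It contains $Q_a$ if $r$ is close to $1$. Put $y_k=\|b\|_{\ell^P(\Lambda_k)}$. For some fixed $m$ and all $\tau\in[r_k,r_{k+1})$, it follows that
$$y_k\lesssim\widehat\omega(r_k)^{1/R}M_P(\tau,T_r)\lesssim\sum_{|j-k|\le m}y_j ,$$
where only the left inequality needs $r$ close to $1$. Since $\int_{r_k}^{r_{k+1}}\omega\asymp\widehat\omega(r_k)$, the second equivalence follows for such $r$.

Finally, let $R=\infty$ and let $r$ be arbitrary. By Fubini's theorem, $\mu(Q_a)$ is at most a constant times the mean of $\mu(\Delta(\cdot,r))$ over $\Delta(a,\rho')$, for $\rho'$ close to $1$. Hölder's inequality and bounded overlap then give $y_k\lesssim\sup_\tau M_P(\tau,T_r)$. ∎

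**Remark.** The 2017 preprint [8] asserts the second equivalence for every $r$, but for $s<q$ it can fail when $r$ is small. Let $\omega$ be the indicator function of $\bigcup_{j\ge0}\{\tau:\tfrac12\le4^j(1-\tau)\le1\}$. Then $\omega\in\mathcal D$, with $K=4$. Let $\mu=\sum_{j\ge1}j^{-2}\delta_{1-4^{-j}/3}$. For small $r$, the function $T_r$ vanishes wherever $\omega(|z|)\ne0$, yet $b$ is unbounded.
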